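\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cc}{\mathsf{c}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\TT}{\mathcal{T}}

\title[Period matrices by double counting]{Period matrices and homological quasi-trees by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lam, Lo and Yuen expressed each minor of the discrete period matrix of a weighted graph on a closed surface as a sum over homological quasi-trees, divided by the weighted number of spanning trees. We prove their formula by double counting. A weight is attached to every spanning tree together with $k$ further edges. Summing with the tree fixed gives the minor, and summing with the union fixed gives the term of one quasi-tree. The proof rests on fundamental cycles and the multilinearity of $k\times k$ determinants. It needs no Laplacian, Schur complement, Cauchy--Binet formula or Matrix-Tree Theorem.
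\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

On a closed Riemann surface, passing from a harmonic $1$-form to its conjugate acts linearly on periods. The matrix of this action is a real version of the period matrix. Mercat~\cite{Mercat} carried period matrices over to weighted graphs on surfaces, and Lam, Lo and Yuen~\cite{LLY} showed that the minors of the resulting matrix count certain subgraphs. This note gives a short, self-contained proof of their theorem.

Let $S$ be a closed connected oriented surface of genus $g\ge1$, with a finite cell decomposition $(V,E,F)$ and edge weights $\cc\colon E\to\mathbb{R}_{>0}$. The graph $G=(V,E)$ may have loops and multiple edges, and $f\colon G\to S$ is its inclusion. Write $\iota$ for the algebraic intersection number. Fix a basis $\gamma_1,\dots,\gamma_{2g}$ of $H_1(S;\mathbb{Z})$ with
\[
\Omega:=\big(\iota(\gamma_i,\gamma_j)\big)_{i,j}=\begin{pmatrix}0&\mathbb{I}_g\\-\mathbb{I}_g&0\end{pmatrix},
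\]
and define classes $\gamma^1,\dots,\gamma^{2g}$ by $\iota(\gamma^i,\gamma_j)=\delta_{ij}$.

A \emph{$1$-form} $\omega$ assigns a real number to each oriented edge and changes sign when the edge is reversed. It is \emph{closed} if it sums to zero around each face. Its sums along cycles of $G$ representing $\gamma_1,\dots,\gamma_{2g}$ then form its \emph{period vector} $A\in\mathbb{R}^{2g}$. Orient the dual edge $e^\star$ from the right of $e$ to its left, and put $\star\omega(e^\star):=\cc_e\,\omega(e)$. A closed form $\omega$ is \emph{harmonic} if $\star\omega$ is closed on the dual decomposition, that is, if $\cc_e\,\omega(e)$ sums to zero over the oriented edges entering each vertex. In this case $\star\omega$ has a period vector $A^\star$, computed along dual cycles representing the same classes $\gamma_i$. Each $A$ belongs to exactly one harmonic form (see Section~\ref{sec:period}), and the \emph{discrete period matrix} $L$ is defined by
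\[
A^\star=LA.
\]

\begin{definition}[\cite{LLY}]
Let $\mathcal{C}_k$ be the set of connected spanning subgraphs of $G$ with $|V|-1+k$ edges. A member $T$ of $\mathcal{C}_k$ is a \emph{(homological) $k$-quasi-tree} if $f_*\colon H_1(T;\mathbb{Z})\to H_1(S;\mathbb{Z})$ has trivial kernel.
\end{definition}

For $T\in\mathcal{C}_k$, choose a basis $\mu_1,\dots,\mu_k$ of $H_1(T;\mathbb{Z})$. For a subset $I=\{i_1<\dots<i_k\}$ of $\{1,\dots,2g\}$, set
\[
\TT_I:=\big(\iota(\gamma^{i_r},f_*\mu_s)\big)_{1\le r,s\le k}.
\]
A change of basis multiplies every $\det\TT_I$ by the same sign, so $\det\TT_I\det\TT_J$ depends only on $T$, $I$ and $J$. Finally, put
\[
\cc(T):=\prod_{e\in T}\cc_e,\qquad Z:=\sum_{\text{spanning tree }U}\cc(U).
\]

\begin{theorem}[{\cite[Theorem~1.2]{LLY}}]\label{thm:main}
For $1\le k\le 2g$ and any two $k$-element subsets $I,J$ of $\{1,\dots,2g\}$, the minor of $\Omega L$ with rows $I$ and columns $J$ is
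\[
\det(\Omega L)_{I,J}=\frac1Z\sum_{k\text{-quasi-tree }T}\cc(T)\,\det\TT_I\,\det\TT_J .
\]
\end{theorem}

The idea of the proof is as follows. The columns of $\Omega L$ are the homology classes of certain $1$-cycles of $G$, and a $1$-cycle can be expanded in the fundamental cycles of \emph{any} spanning tree. Thus each spanning tree $U$ gives its own expansion of the same minor. We add these expansions with weights $\cc(U)$, which accounts for $Z$, and then sort the terms by the set of edges they involve. No matrix is inverted, and no determinant larger than $k\times k$ appears.

The proof in~\cite{LLY} first writes $\Omega L$ in terms of the inverse of the reduced Laplacian. A Schur complement turns the minor into a quotient of two large determinants. The numerator is expanded by the Cauchy--Binet formula, its terms are evaluated using the unimodularity of incidence matrices of trees, and the denominator is given by the Matrix-Tree Theorem. Pylyavskyy, Shirokovskikh and Skopenkov~\cite{PSS} generalize the theorem to cohomological electrical networks. They use a connection decomposition, a parafermionic observable and a Temperley correspondence.

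The closest earlier work is that of Kassel and L\'evy~\cite{KL}, from which Theorem~\ref{thm:main} can also be deduced, as noted in~\cite{LLY}. They give two proofs of a formula for Gram determinants of $1$-forms on a graph; see \cite[Section~1.4]{KL}. One evaluates a large determinant through row and column operations and the Schur formula. The other reaches a sum over pairs, each consisting of a spanning tree and $k$ edges, and regroups it as a sum over $\mathcal{C}_k$ by a multilinear identity. The second half of our count is a form of this regrouping, and we claim no novelty for it. The saving lies in the first half. Kassel and L\'evy obtain the sum over pairs from the determinantal structure of the random spanning tree and their mean projection theorem for exterior powers~\cite{KLmean}, which is a statement about an average over all trees. Here both are replaced by identity~\eqref{eq:row}, which holds for each tree separately and is immediate.

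For $k=1$ the argument is classical. It is essentially Kirchhoff's description of currents by spanning trees~\cite{Kirchhoff}, in the algebraic form of Nerode and Shank~\cite{NS}; see also \cite[Proposition~7.3]{Biggs} and \cite[Lemma~2]{KW}.

\subsection*{Organization of the paper}
Section~\ref{sec:background} fixes notation and recalls fundamental cycles. Section~\ref{sec:period} identifies the columns of $\Omega L$ with homology classes. Theorem~\ref{thm:main} is proved in Section~\ref{sec:count}, and Section~\ref{sec:example} displays the count on a torus.

\section{Background}\label{sec:background}

\subsection{Notation and conventions}
Give each edge a reference orientation. A \emph{$1$-chain} is a formal sum $x=\sum_{e\in E}x(e)\,e$ with real coefficients, and it is a \emph{$1$-cycle} if its boundary is zero. A $1$-form is evaluated on it by $\omega(x):=\sum_e\omega(e)x(e)$. All subgraphs are spanning and are identified with their edge sets, so $H_1(T;\mathbb{Z})$ is the group of integer $1$-cycles supported on $T$. From now on we omit $f_*$ inside $\iota$.

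\subsection{Homology of the surface}
The intersection number is a bilinear form on $H_1(S;\mathbb{R})$. By the definition of the $\gamma^i$, a $1$-cycle $x$ has homology class
\begin{equation}\label{eq:coords}
[x]=\sum_{i=1}^{2g}\iota(\gamma^i,x)\,\gamma_i .
\end{equation}
The edge $e^\star$ meets $G$ only once, crossing $e$ from right to left, so $\iota(e,e^\star)=+1$. Hence, for a $1$-cycle $x$ of $G$ and a $1$-cycle $y=\sum_e y(e)\,e^\star$ of the dual graph,
\begin{equation}\label{eq:cross}
\iota(x,y)=\sum_{e\in E}x(e)\,y(e).
\end{equation}

\subsection{Fundamental cycles}
Let $U$ be a spanning tree and $e\notin U$. The \emph{fundamental cycle} $\mu_{U,e}$ consists of $e$ followed by the path in $U$ from its head back to its tail. It has coefficient $1$ on $e$ and $0$ on every other edge outside $U$.

\begin{lemma}\label{lem:fund}
Every $1$-cycle $x$ equals $\sum_{e\notin U}x(e)\,\mu_{U,e}$. In particular, if $T\supset U$, the cycles $\mu_{U,e}$ with $e\in T\setminus U$ are a basis of $H_1(T;\mathbb{Z})$.
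\end{lemma}

\begin{proof}
The difference between $x$ and the sum is a $1$-cycle supported on a tree, so it is zero. The cycles $\mu_{U,e}$ are independent, as one sees from their coefficients outside $U$.
\end{proof}

\section{Period matrices}\label{sec:period}

We first recall why $L$ is well defined. The closed forms with a given period vector make up one cohomology class, that is, one coset of the space of exact forms $dh$. The vertex condition for harmonicity says that $\sum_e\cc_e\,\omega(e)\,dh(e)=0$ for all $h\colon V\to\mathbb{R}$. This is orthogonality to the exact forms for a positive definite inner product, so exactly one member of the coset satisfies it.

Let $\omega_j$ be the harmonic form whose period vector is the $j$-th standard basis vector, and let
\[
z_j:=\sum_{e\in E}\cc_e\,\omega_j(e)\,e .
\]
The vertex condition says precisely that \emph{$z_j$ is a $1$-cycle}. The next statement is a form of the discrete Riemann bilinear relation~\cite{Mercat,BS}.

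\begin{proposition}\label{prop:period}
For all $i,j$ and every $1$-cycle $x$,
\[
\omega_j(x)=\iota(\gamma^j,x)\qquad\text{and}\qquad(\Omega L)_{i,j}=\iota(\gamma^i,z_j).
\]
\end{proposition}

\begin{proof}
Since $\omega_j$ is closed, $\omega_j(x)$ depends only on $[x]$, and the first equality follows from~\eqref{eq:coords}. The $j$-th column of $L$ is the period vector of $\star\omega_j$. By~\eqref{eq:cross} and then~\eqref{eq:coords},
\[
L_{l,j}=\iota(z_j,\gamma_l)=\sum_i\iota(\gamma^i,z_j)\,\Omega_{i,l}.
\]
Thus $L=\Omega^t\big(\iota(\gamma^i,z_j)\big)_{i,j}$, and $\Omega\,\Omega^t=\mathbb{I}_{2g}$ gives the second equality.
\end{proof}

\section{Minors as sums over quasi-trees}\label{sec:count}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $I=\{i_1<\dots<i_k\}$ and $J=\{j_1<\dots<j_k\}$. For $1$-cycles $x_1,\dots,x_k$, put
\[
D(x_1,\dots,x_k):=\det\big(\iota(\gamma^{i_r},x_s)\big)_{r,s}.
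\]
This function is multilinear and alternating. By Proposition~\ref{prop:period} and the definition of $\TT_I$,
\[
\det(\Omega L)_{I,J}=D(z_{j_1},\dots,z_{j_k}),\qquad
\det\TT_I=D(\mu_1,\dots,\mu_k),\qquad
\TT_J=\big(\omega_{j_r}(\mu_s)\big)_{r,s}.
\]
Consider all pairs $(U,\ee)$, where $U$ is a spanning tree and $\ee=(e_1,\dots,e_k)$ is a sequence of distinct edges outside $U$. For each pair, $U\cup\ee$ belongs to $\mathcal{C}_k$. Give the pair the weight
\[
W(U,\ee):=\cc(U\cup\ee)\;\omega_{j_1}(e_1)\cdots\omega_{j_k}(e_k)\;D(\mu_{U,e_1},\dots,\mu_{U,e_k}).
\]
We add up these weights in two ways.

\smallskip
\emph{First fix $U$.} Lemma~\ref{lem:fund} gives $z_j=\sum_{e\notin U}\cc_e\,\omega_j(e)\,\mu_{U,e}$. Substitute this into $D(z_{j_1},\dots,z_{j_k})$ and expand. Terms with a repeated edge vanish, so
\begin{equation}\label{eq:row}
\cc(U)\,\det(\Omega L)_{I,J}=\sum_{\ee}W(U,\ee).
\end{equation}

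\emph{Now fix $T\in\mathcal{C}_k$.} The $r$-th row of $\TT_J$ is $\sum_{e\in T}\omega_{j_r}(e)\,\big(\mu_1(e),\dots,\mu_k(e)\big)$. Expanding $\det\TT_J$ by linearity in each row gives
\[
\det\TT_I\,\det\TT_J=\sum_{\ee}\omega_{j_1}(e_1)\cdots\omega_{j_k}(e_k)\;D(\mu_1,\dots,\mu_k)\,\det\big(\mu_s(e_r)\big)_{r,s},
\]
where $\ee$ runs over the sequences of $k$ distinct edges of $T$. Take one such $\ee$, and let $U:=T\setminus\ee$, which has $|V|-1$ edges.
\begin{itemize}
\item If $U$ is not a spanning tree, it contains a cycle. This is a nonzero combination of the $\mu_s$ vanishing on $e_1,\dots,e_k$. Hence $\det(\mu_s(e_r))=0$.
\item If $U$ is a spanning tree, note that $D(\mu_1,\dots,\mu_k)\det(\mu_s(e_r))$ is the same for all bases of $H_1(T;\mathbb{Z})$, because a change of basis multiplies both factors by the same sign. By Lemma~\ref{lem:fund} we may compute it in the basis $\mu_s=\mu_{U,e_s}$. There $(\mu_s(e_r))$ is the identity matrix, so the product is $D(\mu_{U,e_1},\dots,\mu_{U,e_k})$.
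\end{itemize}
Therefore
\begin{equation}\label{eq:col}
\cc(T)\,\det\TT_I\,\det\TT_J=\sum_{(U,\ee)\,:\;U\cup\ee=T}W(U,\ee).
\end{equation}

Summing~\eqref{eq:row} over $U$ and~\eqref{eq:col} over $T$ yields
\[
Z\,\det(\Omega L)_{I,J}=\sum_{(U,\ee)}W(U,\ee)=\sum_{T\in\mathcal{C}_k}\cc(T)\,\det\TT_I\,\det\TT_J .
\]
If $T\in\mathcal{C}_k$ is not a quasi-tree, a nonzero element of $\ker f_*$ gives a linear relation among the columns of $\TT_I$, so $T$ contributes $0$. Dividing by $Z>0$ completes the proof.
\end{proof}

\begin{remark}\rm
The double count itself does not involve the surface. On any finite connected weighted graph, let $\alpha_1,\dots,\alpha_k,\beta_1,\dots,\beta_k$ be $1$-forms such that each $\sum_e\cc_e\,\beta_s(e)\,e$ is a $1$-cycle. With $\alpha_r$ in place of $\iota(\gamma^{i_r},\cdot\,)$ and $\beta_r$ in place of $\omega_{j_r}$, the same lines prove
\[
Z\,\det\Big(\sum_e\cc_e\,\alpha_r(e)\,\beta_s(e)\Big)_{r,s}
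=\sum_{T\in\mathcal{C}_k}\cc(T)\,\det\big(\alpha_r(\mu_s)\big)\,\det\big(\beta_r(\mu_s)\big).
\]
For $\alpha_r=\beta_r$ this is the Gram determinant formula of Kassel and L\'evy \cite[Section~1.3.1]{KL}.
\end{remark}

\section{Example}\label{sec:example}

Let $G$ have two vertices and three edges $\epsilon_1,\epsilon_2,\epsilon_3$, all directed from the first vertex to the second, with weights $\cc_1,\cc_2,\cc_3$. Embed it in the torus with one hexagonal face. Take $\gamma_1=\epsilon_1-\epsilon_3$ and $\gamma_2=\epsilon_2-\epsilon_3$, and orient the torus so that $\iota(\gamma_1,\gamma_2)=1$. Then $Z=\cc_1+\cc_2+\cc_3$, and the values of the harmonic forms on the three edges are
\[
\omega_1=\tfrac1Z(\cc_2+\cc_3,\,-\cc_1,\,-\cc_1),\qquad
\omega_2=\tfrac1Z(-\cc_2,\,\cc_1+\cc_3,\,-\cc_2).
\]
Proposition~\ref{prop:period} gives
\[
\Omega L=\frac1Z\begin{pmatrix}\cc_1(\cc_2+\cc_3)&-\cc_1\cc_2\\-\cc_1\cc_2&\cc_2(\cc_1+\cc_3)\end{pmatrix}.
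\]
For $I=J=\{1\}$, the six weights $W(U,\ee)$ are listed below, with rows indexed by $U$ and columns by $T=U\cup\ee$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
 & \{\epsilon_1,\epsilon_2\} & \{\epsilon_1,\epsilon_3\} & \{\epsilon_2,\epsilon_3\}\\ \hline
\{\epsilon_1\} & \cc_1^2\cc_2/Z & \cc_1^2\cc_3/Z & \\
\{\epsilon_2\} & \cc_1\cc_2(\cc_2+\cc_3)/Z & & 0\\
\{\epsilon_3\} & & \cc_1\cc_3(\cc_2+\cc_3)/Z & 0
\end{array}
\]
The row of $\{\epsilon_l\}$ sums to $\cc_l\,(\Omega L)_{1,1}$, as in~\eqref{eq:row}. The columns sum to $\cc_1\cc_2$, $\cc_1\cc_3$ and $0$, which are the terms of the three $1$-quasi-trees, as in~\eqref{eq:col}.

For $I=J=\{1,2\}$, the two pairs with $U=\{\epsilon_l\}$ have total weight $\cc_l\cdot\cc_1\cc_2\cc_3/Z=\cc_l\det(\Omega L)$. The three totals add up to $\cc_1\cc_2\cc_3$, the term of the only $2$-quasi-tree, which is $G$ itself.

\end{document}
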